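\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\FF{\mathbb{F}}
\newcommand\hH{\widehat{H}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\eps{\varepsilon}
\newcommand\tet{\theta}
\newcommand\sig{\sigma}
\newcommand\ome{\omega}

\begin{document}

\title{An Erd\H{o}s--Ko--Rado bound for centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a simplicial $(d-1)$-sphere with a free involution. If $\Delta$ bounds a centrally symmetric polytope, then $g_i(\Delta)\ge\binom di-\binom d{i-1}$ for $i\le d/2$, by a theorem of Stanley. For general spheres and $i\ge3$ this is an open problem. We express $g_i(\Delta)$ in terms of a self-annihilating subspace of an exterior algebra, and deduce Stanley's inequality for every $\Delta$ up to an explicit combinatorial error term. The error vanishes, in all degrees, under a local condition on the cross-polytopes contained in $\Delta$. We do not remove it in general.
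\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{Stanley87}, Stanley showed that the cross-polytope has the smallest $g$-numbers among centrally symmetric simplicial $d$-polytopes. In other words, the boundary complex $\Delta$ of such a polytope satisfies
\begin{equation}\label{E:stanley}
 g_i(\Delta)\ \ge\ \binom di-\binom d{i-1},\qquad 1\le i\le d/2.
\end{equation}
His proof needs a Lefschetz element which commutes with the involution, and it obtains one from convexity.

One expects \eqref{E:stanley} to hold for every simplicial sphere with a free involution; see \cite{Novik} for a survey of this circle of problems. The case $i=2$ was conjectured by Klee, Nevo, Novik and Zheng \cite{KNNZ} and proved by Cruickshank, Jackson and Tanigawa \cite{CJT}. Its equality case is due to Shi and Wang \cite{SW}. The Lefschetz theorem for spheres \cite{Adi,PP,KX} gives $g_i\ge0$, but it uses generic parameters, on which the involution does not act. We know of no published proof of \eqref{E:stanley} for general spheres in any degree $i\ge3$.

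In this paper we give a partial solution. We prove \eqref{E:stanley} for all centrally symmetric spheres up to an error term (Theorem~\ref{T:main}). This term counts certain cross-polytopes in $\Delta$ which have too many common neighbours. When there are none, we obtain the sharp inequality, up to and including the middle degree (Corollary~\ref{C:thin}). The general case remains open.

The proof does not produce a Lefschetz element. We work in characteristic two with invariant linear forms $\tet_0,\dots,\tet_d$, for which the Lefschetz property may fail completely. The role of the trace of the involution is played by Tate cohomology, to which free orbits contribute nothing. There are two steps.

First, we compute the Tate cohomology of the kernel and of the cokernel of $\tet_0$ on the Artinian reduction. The result is a formula for $g_i$ (Proposition~\ref{P:formula}). In it, the failure of the Lefschetz property on Tate cohomology is measured by a self-annihilating subspace of $\bigwedge^i\FF^{d+1}$. The Erd\H{o}s--Ko--Rado theorem bounds the dimension of this subspace, and the bound is exactly the one needed for \eqref{E:stanley}.

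Second, we estimate the free part of the kernel of $\tet_0$ (Proposition~\ref{P:kernel}). For this we use the differential identity of Papadakis and Petrotou \cite{PP}, in the form proved by Karu and Xiao \cite{KX}.

\subsection*{Contents}
Section~\ref{S:main} states the main theorem and derives it from the two propositions. Section~\ref{S:ex} contains examples. In particular, we explain why any proof of \eqref{E:stanley} must imply the Erd\H{o}s--Ko--Rado theorem. Proposition~\ref{P:formula} is proved in Section~\ref{S:tate}, and Proposition~\ref{P:kernel} in Section~\ref{S:kernel}.

\section{Main theorem}\label{S:main}

\subsection{}
A $(d-1)$-dimensional simplicial complex $\Delta$ is a \emph{homology sphere} if the link of each face $G$, including $G=\emptyset$, has the $\FF_2$-homology of a sphere of dimension $d-1-|G|$. Every triangulated sphere is a homology sphere. We set $g_i=h_i-h_{i-1}$, where
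\[
 \sum_i h_it^i\ =\ \sum_{G\in\Delta}t^{|G|}(1-t)^{d-|G|}.
\]
We call $\Delta$ \emph{centrally symmetric} if its vertices are labelled $\pm1,\dots,\pm n$, the map $\sig:v\mapsto-v$ is an automorphism, and no $\{v,-v\}$ is an edge.

A \emph{signing} of a set $S\subset[n]$ is a set consisting of one of the vertices $v,-v$ for each $v\in S$. We say that $S$ is \emph{octahedral} if all its signings are faces. Equivalently, $\pm S$ spans the boundary of a cross-polytope in $\Delta$. An element $w\in[n]\setminus S$ is a \emph{neighbour} of an octahedral set $S$ if each signing of $S$ forms a face with at least one of $w,-w$. Let $\nu(S)$ be the number of neighbours. We say that $S$ is \emph{thick} if
\begin{equation}\label{E:thick}
 |S|+\nu(S)\ \ge\ d+2.
\end{equation}
If $S'\subset S$, then the elements of $S\setminus S'$ and the neighbours of $S$ are neighbours of $S'$. Hence subsets of thick sets are thick.

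Let $\eps_i(\Delta)$ be the number of pairs $(S,T)$ such that $S$ is a thick octahedral set, $T$ is a nonempty set of neighbours of $S$, and
\begin{equation}\label{E:sizes}
 |S|\ \ge\ d-2i+2,\qquad |S|+|T|\ =\ d-i+1.
\end{equation}

\begin{Thm}\label{T:main}
Let $\Delta$ be a centrally symmetric homology $(d-1)$-sphere. Then
\[
 g_i(\Delta)\ \ge\ \binom di-\binom d{i-1}-2\eps_i(\Delta),\qquad 1\le i\le d/2.
\]
\end{Thm}

Since thickness passes to subsets, we obtain the following.

\begin{Cor}\label{C:thin}
Let $1\le k\le d/2$. Suppose that every octahedral set of size $d-2k+2$ has at most $2k-1$ neighbours. Then \eqref{E:stanley} holds for all $i\le k$.

In particular, \eqref{E:stanley} holds in all degrees if every octahedral set of size two has at most $d-1$ neighbours.
\end{Cor}

\begin{Rem}\label{R:main}
a. The hypothesis of the corollary is local. It restricts neither the number of vertices nor the number or the dimensions of the cross-polytopes in $\Delta$. It also does not require $\Delta$ to be polytopal or piecewise linear.

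b. The corollary is sharp in every degree, as the cross-polytope satisfies its hypothesis.

c. The error term is an artefact of our estimate, and we have no example in which \eqref{E:stanley} fails. Subsection~\ref{SS:left} states what is missing for the general case.
\end{Rem}

\subsection{The invariant Artinian reduction}\label{SS:setup}
Let $\FF=\FF_2(a_{jv}:\,0\le j\le d,\ 1\le v\le n)$, where the $a_{jv}$ are independent variables. Let $R=\FF[\Delta]$ be the face ring. Write $x_v$ and $y_v$ for the variables of the vertices $v$ and $-v$, and put $s_v=x_v+y_v$. The involution $\sig$ acts $\FF$-linearly on $R$ by exchanging $x_v$ and $y_v$. Set
\[
 \phi_j\ =\ \sum_v a_{jv}x_v,\qquad \tet_j\ =\ \phi_j+\sig\phi_j\ =\ \sum_v a_{jv}s_v.
\]
A face contains no antipodal pair. Hence $\tet_1,\dots,\tet_d$ is a linear system of parameters \cite[Ch.~III, \S2]{StanleyBook}. Define
\[
 A=R/(\tet_1,\dots,\tet_d),\qquad K=\{u\in A:\ \tet_0u=0\},\qquad B=A/\tet_0A.
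\]
These are graded $\FF[\sig]$-modules. If $\Delta$ is Cohen--Macaulay over $\FF_2$, then $\dim A_i=h_i$, and so
\begin{equation}\label{E:euler}
 g_i\ =\ \dim B_i-\dim K_{i-1}.
\end{equation}

For a finite-dimensional $\FF[\sig]$-module $M$, let $r(M)$ be the rank of $N=1+\sig$ on $M$. This is the number of free summands of $M$. The first proposition does not require $\Delta$ to be a sphere.

\begin{Prop}\label{P:formula}
Let $\Delta$ be a centrally symmetric $(d-1)$-dimensional complex which is Cohen--Macaulay over $\FF_2$. For each $i\ge1$ there is a subspace $I\subset\bigwedge^i\FF^{d+1}$ such that $I\wedge I=0$ and
\begin{equation}\label{E:formula}
 g_i\ =\ \binom{d+1}{i}-2\dim I+2r(B_i)-2r(K_{i-1}).
\end{equation}
\end{Prop}

\begin{Prop}\label{P:kernel}
If $\Delta$ is a centrally symmetric homology $(d-1)$-sphere and $1\le i\le d/2$, then $r(K_{i-1})\le\eps_i(\Delta)$.
\end{Prop}

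\subsection{Proof of the main theorem}
We first bound $\dim I$ by the argument of Scott and Wilmer \cite[Th.~2.3]{ScW}; see also \cite{Woodroofe}. We repeat it, since we need it in characteristic two.

Identify the exterior algebra with $\FF[e_0,\dots,e_d]/(e_0^2,\dots,e_d^2)$ and order the monomials lexicographically. The leading monomials of the nonzero elements of $I$ form a family of $\dim I$ sets of size $i$. Suppose that two elements of $I$ have disjoint leading monomials. Then the product of these monomials occurs with a nonzero coefficient in the product of the two elements. This contradicts $I\wedge I=0$. So the family is intersecting.

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} states that an intersecting family of $i$-subsets of a $(d+1)$-set, with $2i\le d+1$, has at most $\binom d{i-1}$ members. Hence $\dim I\le\binom d{i-1}$. Propositions~\ref{P:formula} and \ref{P:kernel} now give
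\[
 g_i\ \ge\ \binom{d+1}i-2\binom d{i-1}-2\eps_i\ =\ \binom di-\binom d{i-1}-2\eps_i. \eqno\square
\]

\section{Examples and applications}\label{S:ex}

\subsection{Spheres which locally have few vertices}
If $n\le d+1$, then no octahedral set is thick. More generally, suppose that $[n]$ is covered by sets of size at most $d+1$, which may overlap. Suppose also that each octahedral set of size $d-2k+2$ lies in one of them, together with all its neighbours. Then Corollary~\ref{C:thin} applies, whatever the structure of the rest of $\Delta$.

\subsection{Bier spheres}
Let $\Gamma$ be a simplicial complex on $[d+1]$ which contains exactly one set from each complementary pair. The sets $G\cup(-G')$, with $G,G'\in\Gamma$ disjoint, form a centrally symmetric $(d-1)$-sphere. This is the Bier sphere of $\Gamma$; see \cite{HY} for questions on its realizability.

For $i\le d/2$, the number $g_i$ of this sphere equals the number of faces of $\Gamma$ of size $i$ minus the number of faces of size $d+1-i$ \cite{BPSZ}. Let $\mathcal F$ be the family of nonfaces of size $i$. It is intersecting, and complementation matches it with the faces of size $d+1-i$. Hence
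\[
 g_i\ =\ \binom{d+1}i-2|\mathcal F|.
\]
Formula \eqref{E:formula} extends this identity to arbitrary spheres.

Every intersecting family extends to a maximal intersecting family of subsets of $[d+1]$, and the latter is the family of nonfaces of some $\Gamma$ as above. So, for Bier spheres, \eqref{E:stanley} is equivalent to the Erd\H{o}s--Ko--Rado inequality.

\subsection{What is left open}\label{SS:left}
Thick sets do occur. Let $\Delta$ be the join of the boundary of the $(d-2)$-dimensional cross-polytope with a $2m$-gon, where $d\ge4$ and $m\ge4$. The $d-2$ antipodal pairs of the first factor form an octahedral set with $m$ neighbours, so $\eps_2(\Delta)>0$. Yet \eqref{E:stanley} holds, because $\Delta$ bounds a centrally symmetric polytope.

We lose in such cases because we discard the term $r(B_i)$ in \eqref{E:formula}. The inequality \eqref{E:stanley} would follow for all spheres from
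\[
 r(K_{i-1})\ \le\ r(B_i),\qquad i\le d/2.
\]
We have not been able to prove this.

\section{Tate cohomology and proof of Proposition~\ref{P:formula}}\label{S:tate}

\subsection{Tate cohomology}
In characteristic two we have $N^2=0$. For an $\FF[\sig]$-module $M$ set $\hH(M)=M^\sig/NM$, and denote the class of $u\in M^\sig$ by $[u]$. If $M$ is finite-dimensional, then
\begin{equation}\label{E:dim}
 \dim M\ =\ 2r(M)+\dim\hH(M).
\end{equation}
A short exact sequence $0\to M'\to M\to M''\to0$ induces a periodic exact sequence
\[
 \hH(M')\to\hH(M)\to\hH(M'')\to\hH(M')\to\cdots.
\]
The connecting map sends the class of the image of $u\in M$ to $[Nu]$. If $J$ denotes the image of $\hH(M')\to\hH(M)$, then
\begin{equation}\label{E:triangle}
 \dim\hH(M'')\ =\ \dim\hH(M')+\dim\hH(M)-2\dim J.
\end{equation}

Since $NA$ is an ideal of $A^\sig$, the space $\hH(A)$ is a graded algebra. The relations $x_vy_v=0$ give the following identity in $R$:
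\begin{equation}\label{E:norm}
 \phi_j\cdot\sig\phi_j\ =\ Nq_j,\qquad\text{where}\quad q_j=\sum_{v<w}a_{jv}a_{jw}\,x_vy_w .
\end{equation}

The next lemma is a modular form of Stanley's computation \cite{Stanley87} that the graded trace of the involution is $(1+t)^d$.

\begin{Lem}\label{L:exterior}
The algebra $\hH(A)$ is the exterior algebra on $[\phi_1],\dots,[\phi_d]$.
\end{Lem}

\begin{proof}
The involution permutes the nonzero monomials of positive degree without fixed points. Hence $\hH(R)=\FF$.

Put $R^{(j)}=R/(\tet_1,\dots,\tet_j)$. Since $R$ is Cohen--Macaulay, the sequences
\[
 0\to R^{(j-1)}(-1)\xrightarrow{\ \tet_j\ }R^{(j-1)}\to R^{(j)}\to0,\qquad 1\le j\le d,
\]
are exact. If $u\in R^{(j-1)}$ is invariant, then $\tet_ju=N(\phi_ju)$. So multiplication by $\tet_j$ induces zero on Tate cohomology, and we get exact sequences
\[
 0\to\hH(R^{(j-1)})\to\hH(R^{(j)})\to\hH(R^{(j-1)})(-1)\to0.
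\]
By the same identity, the last map sends $[\phi_ju]$ to $[u]$. By induction, the squarefree monomials in $[\phi_1],\dots,[\phi_d]$ form a basis of $\hH(A)$.

Finally, for $j\ge1$ we have $\sig\phi_j=\phi_j$ in $A$. Hence $[\phi_j]^2=0$ by \eqref{E:norm}.
\end{proof}

\subsection{The kernel and the cokernel of $\tet_0$}
Let $C=\tet_0A$, and consider the exact sequences
\[
 0\to K_{i-1}\to A_{i-1}\xrightarrow{\ \tet_0\ }C_i\to0,\qquad 0\to C_i\to A_i\to B_i\to0.
\]
Let $J$ be the image of $\hH(K_{i-1})\to\hH(A_{i-1})$, and let $J'$ be the image of $\hH(C_i)\to\hH(A_i)$. Apply \eqref{E:triangle} to both sequences and use Lemma~\ref{L:exterior}. We obtain
\[
 \dim\hH(B_i)-\dim\hH(K_{i-1})\ =\ \binom d{i-1}+\binom di-2\dim J-2\dim J'.
\]
Together with \eqref{E:euler} and \eqref{E:dim}, this gives
\begin{equation}\label{E:pre}
 g_i\ =\ \binom{d+1}i-2(\dim J+\dim J')+2r(B_i)-2r(K_{i-1}).
\end{equation}

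\subsection{The subspace $I$. Proof of Proposition~\ref{P:formula}}
Adjoin to $\hH(A)$ a generator $e$ of degree one with $e^2=0$. By Lemma~\ref{L:exterior}, the result is the exterior algebra of $\FF^{d+1}$.

If $u\in K_{i-1}$ is invariant, then $N(\phi_0u)=\tet_0u=0$, so $\phi_0u$ is invariant too. We may therefore define a linear map
\[
 \psi:\ K_{i-1}^\sig\to\textstyle\bigwedge^i\FF^{d+1},\qquad \psi(u)\ =\ e\,[u]+[\phi_0u].
\]
Let $I$ be its image. In view of \eqref{E:pre}, it remains to prove the following.

\begin{Lem}
We have $I\wedge I=0$ and $\dim I=\dim J+\dim J'$.
\end{Lem}

\begin{proof}
For $u,u'\in K_{i-1}^\sig$,
\[
 \psi(u)\psi(u')\ =\ e\big([\phi_0uu']+[\phi_0uu']\big)+[\phi_0^2uu']\ =\ [\phi_0^2uu'].
\]
Since $\tet_0u=0$, we have $\phi_0u=(\sig\phi_0)u$. By \eqref{E:norm},
\[
 \phi_0^2uu'\ =\ (Nq_0)\,uu'\ =\ N(q_0uu').
\]
Hence $\psi(u)\psi(u')=0$.

Taking the coefficient of $e$ maps $I$ onto $J$. The kernel of this map consists of the classes $[\phi_0\,Nw]$, where $w\in A_{i-1}$ satisfies $\tet_0\,Nw=0$. This condition says exactly that $\tet_0w$ is invariant. For such $w$,
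\[
 N(\phi_0w)\ =\ \phi_0w+(\phi_0+\tet_0)\,\sig w\ =\ \phi_0\,Nw+\tet_0w,
\]
so that $[\phi_0\,Nw]=[\tet_0w]$. Thus the kernel is $J'$.
\end{proof}

\section{Invariance of the kernel and proof of Proposition~\ref{P:kernel}}\label{S:kernel}

In this section $\Delta$ is a centrally symmetric homology sphere and $1\le i\le d/2$. For a set $G$ of vertices, $x_G$ denotes the product of their variables. For $T\subset[n]$ we put $s_T=\prod_{v\in T}s_v$.

\subsection{The volume map}
We recall some standard facts; see \cite{StanleyBook} and \cite[Lemmas 2.2 and 2.3]{AH}. For any linear system of parameters, the Artinian reduction of the face ring is spanned by the monomials $x_G$ with $G\in\Delta$. It is a Poincar\'e duality algebra of degree $d$. In characteristic two, its volume map sends the monomial of a facet to the inverse of the corresponding minor of the matrix of parameters. The volume of any monomial is a polynomial in the entries of this matrix and the inverses of these minors.

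For our algebra $A$, the map $\Vol:A_d\to\FF$ is invariant under $\sig$. Its values on monomials do not involve the variables $a_{0v}$.

The following identity was conjectured and partly proved in \cite{PP}. It is proved in full in \cite[\S4]{KX}. Here $X_z$ denotes the variable of a vertex $z$.

\begin{Thm}\label{T:KX}
Consider a homology $(d-1)$-sphere with the parameters $\sum_zb_{jz}X_z$, $1\le j\le d$, over the field $\FF_2(b_{jz})$ of rational functions in independent variables. For any monomial $m$ of degree $d$ and any vertices $z_1,\dots,z_d$,
\[
 \frac{\partial}{\partial b_{1z_1}}\cdots\frac{\partial}{\partial b_{dz_d}}\Vol(m)\ =\ \Vol\Big(\sqrt{m\,X_{z_1}\cdots X_{z_d}}\,\Big)^2.
\]
The right-hand side is understood to be zero if the monomial under the root is not a square.
\end{Thm}

\begin{Lem}\label{L:vanish}
Let $u\in K_{i-1}$. Let $S,T\subset[n]$ be disjoint, with $|S|+|T|=d-i+1$ and $|S|\le d-2i+1$. Then $\Vol(u\,x_Gs_T)=0$ for every signing $G$ of $S$.
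\end{Lem}

\begin{proof}
By expanding some of the factors $s_v=x_v+y_v$, we may assume that $|S|=d-2i+1$ and $|T|=i$. Fix $v\in T$ and put $T_0=T\setminus\{v\}$.

Write $u=\sum_mc_mm$, where the $m$ are monomials. Then $u^2=\sum_mc_m^2m^2$, and every derivation of $\FF$ annihilates the coefficients $c_m^2$. Since $\tet_0u=0$,
\[
 \sum_wa_{0w}\Vol(s_wx_Gu^2)\ =\ 0.
\]
Differentiating with respect to $a_{0v}$, we get
\begin{equation}\label{E:sq}
 \Vol(s_vx_Gu^2)\ =\ 0.
\end{equation}

Choose a sequence $v_1,\dots,v_d\in[n]$ in which each element of $S\cup\{v\}$ occurs once and each element of $T_0$ occurs twice. This is possible, as $(d-2i+2)+2(i-1)=d$. Set
\[
 D\ =\ \frac{\partial}{\partial a_{1v_1}}\cdots\frac{\partial}{\partial a_{dv_d}}.
\]
Our parameters are obtained from those of Theorem~\ref{T:KX} by the substitution $b_{j,w}=b_{j,-w}=a_{jw}$, under which no facet minor vanishes. By the chain rule, $D$ corresponds to the sum of the operators of that theorem over the $2^d$ choices $z_j=\pm v_j$.

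Let $G'$ be a signing of $S\cup\{v\}$, and let $m$ be a monomial of degree $i-1$. The monomial $x_{G'}m^2X_{z_1}\cdots X_{z_d}$ is a square if and only if two conditions hold: the signs chosen on $S\cup\{v\}$ are those of $G'$, and the two signs chosen for each element of $T_0$ agree. Summing over these choices, and using that squaring is additive, we find
\[
 D\Vol(x_{G'}m^2)\ =\ \Vol(x_{G'}\,m\,s_{T_0})^2.
\]
Multiply by $c_m^2$, and sum over $m$ and over the two signings $G'=G\cup\{\pm v\}$. This gives
\[
 D\Vol(s_vx_Gu^2)\ =\ \Vol(u\,x_Gs_T)^2.
\]
The lemma now follows from \eqref{E:sq}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:kernel}}
Let $u\in K_{i-1}$. For disjoint $S,T\subset[n]$ with $|S|+|T|=d-i+1$, set
\[
 \ome(S,T)\ =\ \Vol(u\,x_Ss_T),\qquad\text{where}\quad x_S=\prod_{v\in S}x_v.
\]
Let $K'\subset K_{i-1}$ consist of those $u$ for which $\ome$ vanishes on all the pairs counted by $\eps_i(\Delta)$. This subspace has codimension at most $\eps_i(\Delta)$. So it suffices to show that $N$ vanishes on $K'$.

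Let $u\in K'$. We claim that
\begin{equation}\label{E:claim}
 \ome(S,T)=0\qquad\text{whenever}\quad T\ne\emptyset.
\end{equation}
Suppose not, and choose $(S,T)$ with $\ome(S,T)\ne0$ and $|S|$ minimal. Then $T\ne\emptyset$. By Lemma~\ref{L:vanish}, the pair $(S,T)$ satisfies \eqref{E:sizes}.

Let $G$ be a signing of $S$. Substituting $y_v=x_v+s_v$, we write $x_G$ as $x_S$ plus terms with fewer factors $x_v$. By the minimality of $|S|$,
\begin{equation}\label{E:signs}
 \Vol(u\,x_Gs_{T'})\ =\ \ome(S,T')
\end{equation}
for every set $T'$ of size $|T|$ disjoint from $S$. Thus, if $\ome(S,T')\ne0$, then every signing of $S$ forms a face with some signing of $T'$. It follows that $S$ is octahedral, and that $T'$ consists of neighbours of $S$ whenever $\ome(S,T')\ne0$.

Fix $w_0\in T$ and put $T_0=T\setminus\{w_0\}$. Let
\[
 W\ =\ \big\{w\notin S\cup T_0:\ \ome(S,T_0\cup\{w\})\ne0\big\}.
\]
Then $w_0\in W$, and $T_0\cup W$ consists of neighbours of $S$.

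Denote by $a_w=(a_{0w},\dots,a_{dw})\in\FF^{d+1}$ the columns of our matrix. Let $\lambda$ be a linear functional on $\FF^{d+1}$ which vanishes on $a_w$ for all $w\in S\cup T_0$. The form $\tet=\sum_w\lambda(a_w)s_w$ is a linear combination of $\tet_0,\dots,\tet_d$, so $\tet u=0$ in $A$. Therefore
\[
 0\ =\ \Vol(u\,\tet\,x_Ss_{T_0})\ =\ \sum_{w\in W}\lambda(a_w)\,\ome(S,T_0\cup\{w\}).
\]
This holds for every such $\lambda$. Hence the columns indexed by $S\cup T_0\cup W$ are linearly dependent. Any set of at most $d+1$ columns is independent, so
\[
 |S|+\nu(S)\ \ge\ |S\cup T_0\cup W|\ \ge\ d+2.
\]
Thus $S$ is thick, and $(S,T)$ is one of the pairs counted by $\eps_i(\Delta)$. This contradicts $u\in K'$ and proves \eqref{E:claim}.

Finally, let $G$ be a face of size $d-i+1$. It is a signing of some $S\subset[n]$. Expanding $x_G$ and $x_{-G}$ as above and using \eqref{E:claim}, we get
\[
 \Vol(u\,x_G)\ =\ \ome(S,\emptyset)\ =\ \Vol(u\,x_{-G})\ =\ \Vol(\sig u\cdot x_G).
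\]
The monomials $x_G$ span $A_{d-i+1}$. So $\sig u=u$ by Poincar\'e duality. \hfill$\square$

\end{document}
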